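\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Backward Stochastic Volterra Integral Equations\\
--- A Short Proof of the Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.~Wang and J.~Yong expressed the solutions of Markovian backward stochastic Volterra integral equations (BSVIEs) of Types I and II through nonlocal parabolic systems. We give a short proof of their theorem, including the solvability of these systems. One contraction in a weighted supremum norm treats both types on the whole time interval. Regularity then follows by comparing the equations at two parameter values, since the diagonal term is the same in both. The generator need not be differentiable. The solution is classical also for Type II, a case that Wang and Yong left open.
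\end{abstract}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$, with augmented natural filtration $\mathbb F=\{\mathcal F_t\}_{t\ge0}$. Let $X$ be the $\R^n$-valued diffusion
\begin{equation}\label{SDE}
dX(s)=b(s,X(s))\,ds+\sigma(s,X(s))\,dW(s),\qquad X(0)=x_0.
\end{equation}
This paper concerns the $\R^m$-valued {\it backward stochastic Volterra integral equation}
\begin{equation}\label{BSVIE}
\begin{split}
Y(t)={}&\psi(t,X(t),X(T))+\int_t^Tg\big(t,s,X(t),X(s),Y(s),Z(t,s),Z(s,t)\big)ds\\
&-\int_t^TZ(t,s)\,dW(s),\qquad t\in[0,T],
\end{split}
\end{equation}
with deterministic $b,\sigma,\psi,g$. The equation is of {\it Type I} if $g$ does not depend on its last argument, and of {\it Type II} in general. An {\it adapted M-solution} is a measurable pair $(Y,Z)$, with $Y$ and $Z(t,\cdot)$ progressively measurable, such that
\begin{equation}\label{L2}
\E\int_0^T|Y(t)|^2dt+\E\int_0^T\!\!\int_0^T|Z(t,s)|^2ds\,dt<\infty,
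\end{equation}
and such that, for almost every $t$, we have \eqref{BSVIE} and
\begin{equation}\label{M}
Y(t)=\E Y(t)+\int_0^tZ(t,s)\,dW(s).
\end{equation}
For Type I, one considers $Z(t,s)$ only for $t<s$, omits \eqref{M}, and speaks of an {\it adapted solution}.

Such equations go back to Lin \cite{Lin} and Yong \cite{Yong06,Yong08}. For forward-backward stochastic differential equations, the four step scheme \cite{MPY} writes the backward components as functions of the forward one. Wang and Yong \cite{WY} found the counterpart for \eqref{BSVIE}. To describe it, let $\cL v=\frac12{\rm tr}[\sigma\sigma^\top(s,x)v_{xx}]+v_xb(s,x)$, acting on each component of $v$. For functions $\Theta(t,s,\xi,x)$, $t\le s$, and $\Gamma(t,s,x)$, $s\le t$, where $t,s\in[0,T]$ and $\xi,x\in\R^n$, put
\begin{equation}\label{g}
g[\Gamma,\Theta](t,s,\xi,x)=g\big(t,s,\xi,x,\Theta(s,s,x,x),\Theta_x(t,s,\xi,x)\sigma(s,x),\Gamma_x(s,t,\xi)\sigma(t,\xi)\big).
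\end{equation}
The {\it representation PDE} is
\begin{equation}\label{PDE}
\left\{\begin{aligned}
&\Theta_s+\cL\Theta+g[\Gamma,\Theta]=0,&&t<s<T,&\qquad&\Theta(t,T,\xi,x)=\psi(t,\xi,x),\\
&\Gamma_s+\cL\Gamma=0,&&0\le s<t,&&\Gamma(t,t,x)=\Theta(t,t,x,x),
\end{aligned}\right.
\end{equation}
and the representation is
\begin{equation}\label{Rep}
Y(t)=\Theta(t,t,X(t),X(t)),\qquad
Z(t,s)=\begin{cases}\Theta_x(t,s,X(t),X(s))\sigma(s,X(s)),&t<s,\\
\Gamma_x(t,s,X(s))\sigma(s,X(s)),&s<t.\end{cases}
\end{equation}
The last factor in \eqref{g} corrects a misprint in \cite{WY}; see Remark \ref{misprint}. {\it For Type I, everything involving $\Gamma$ is to be deleted, here and below.} A {\it classical solution} of \eqref{PDE} is continuous on the closed domains, and of class $C^{1,2}$ in $(s,x)$ on the ranges shown in \eqref{PDE}.

We write $\|\cdot\|$ for the supremum norm and
$$\rho=|t-t'|^{1/2}+|s-s'|^{1/2}+|\xi-\xi'|+|x-x'|$$
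for the distance between two points, with absent variables omitted. Fix $\alpha\in(0,1)$. A function is called {\it H\"older} if it is bounded and $\alpha$-H\"older continuous for $\rho$, and $|\cdot|^{(\alpha)}$ is the corresponding norm. By $|\cdot|^{(2+\alpha)}$ we mean the usual $C^{1+\alpha/2,2+\alpha}$ norm of a function of $(s,x)$, or the $C^{2+\alpha}$ norm of a function of $x$, as in \cite{LSU}. The hypotheses are as follows.

\medskip

{\bf(H1)} $b$ and $\sigma$ are continuous, and Lipschitz in $x$ uniformly in $s$.

\smallskip

{\bf(H2)} $\psi$ and $g$ are continuous. For some $L$, the map $(y,z,\zeta)\mapsto g(t,s,\xi,x,y,z,\zeta)$ is $L$-Lipschitz, and $|\psi(t,\xi,x)|+|g(t,s,\xi,x,0,0,0)|\le L(1+|\xi|+|x|)$.

\smallskip

{\bf(H3)} $b$ and $\sigma$ are H\"older, and $\sigma\sigma^\top\ge\bar\sigma I$ for some $\bar\sigma>0$. The function $g$ is bounded, and H\"older in $(t,s,\xi,x)$ uniformly in $(y,z,\zeta)$. The map $(t,\xi)\mapsto\psi(t,\xi,\cdot)$ is H\"older with values in $C^{2+\alpha}(\R^n;\R^m)$; its norm is denoted by $[\psi]$.

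\medskip

Conditions (H1)--(H2) follow from the Lipschitz assumptions of \cite{WY}. Condition (H3) follows from the smoothness, boundedness and ellipticity assumptions under which the PDEs are solved there.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H2)}, and let \eqref{BSVIE} be of either type.

{\rm(i)} Suppose that \eqref{PDE} has a classical solution for which the pair \eqref{Rep} satisfies \eqref{L2}. Then this pair is the adapted solution (Type I), or the adapted M-solution (Type II), of \eqref{BSVIE}.

{\rm(ii)} Assume also {\rm(H3)}. Then \eqref{PDE} has exactly one bounded classical solution, and this is also its only mild solution (Definition \ref{mild}). Part {\rm(i)} applies to it, so the representation \eqref{Rep} holds. For Type I, with $K$ independent of $\psi$,
\begin{equation}\label{est}
\sup_{t,\xi}|\Theta(t,\cdot,\xi,\cdot)|^{(2+\alpha)}_{[t,T]\times\R^n}\le K(1+[\psi]).
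\end{equation}
\end{theorem}

This is Theorem 1.1 of \cite{WY} with its conditions made explicit. Part (i) corresponds to Theorems 3.1 and 4.2 there, and part (ii) contains the existence and uniqueness statements of Theorems 5.2 and 5.4.

Part (i) is an application of It\^o's formula, and the work lies in (ii). For Type I, Wang and Yong use a contraction on short time intervals, in a norm that contains a $C^{(1+\alpha)/2,1+\alpha}$ norm and the derivatives $\Theta_t,\Theta_\xi,\Theta_{xt},\Theta_{x\xi}$. They then recover enough regularity to restart. For Type II they use a second contraction, in a mixed $L^p$ norm. This gives a mild solution, whereas It\^o's formula calls for a classical one. Classical solvability is left open in \cite[Section 6]{WY}; see also the introduction of \cite{HT}. We know of no later proof of it.

Subsequent work has extended the theory in other directions. H.~Wang \cite{HWang} solves the Type-I system without the variable $\xi$ by Malliavin calculus, and allows degenerate $\sigma$. H.~Wang, Yong and Zhang \cite{WYZ} treat path dependent equations by functional It\^o calculus, and include a representation formula for Type II. Lei and Pun admit derivatives on the diagonal, by means of Schauder estimates for the system differentiated in $(t,\xi)$ \cite{LP1}, or of Malliavin calculus \cite{LP2}. These extensions are outside our scope.

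Our proof rests on three observations. First, if the source term $F=g[\Gamma,\Theta]$ is taken as the unknown, the problem is a global contraction in a supremum norm with weight $(s-t)^\beta e^{\lambda s}$. Second, the equations for two parameters $(t,\xi)$ and $(t',\xi')$ contain the same term $\Theta(s,s,x,x)$. Hence H\"older continuity in the parameters can be proved before anything but boundedness is known about that term. Third, the singular argument $\Gamma_x(s,t,\xi)\sigma(t,\xi)$ is constant in $x$, so it does not affect the regularity of $F$ in $x$.

The tools themselves are old. Exponential weights are due to Bielecki \cite{Bie}, and are used for M-solutions in \cite{SWY}. Combining them with a power weight and a gradient bound is standard for semilinear Kolmogorov equations; see, for example, \cite{Ser}. The mild form of \eqref{PDE}, the use of the Gaussian gradient bound on $\Gamma_x$, and the argument for (i) are from \cite{WY}. We use no result of that paper.

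Section 2 proves (i) and Section 3 proves (ii). Section 4 contains two complements that Theorem \ref{main} does not need, and Section 5 concludes.

\section{Representation of Adapted Solutions and M-solutions}

Under (H1)--(H2), equation \eqref{BSVIE} has a unique adapted M-solution and, for Type I, a unique adapted solution \cite[Theorem 3.7]{Yong08}. We use only the uniqueness.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Define $(Y,Z)$ by \eqref{Rep}. For almost every $t$ we have $\E\int_0^T(|Z(t,s)|^2+|Z(s,t)|^2)ds<\infty$; fix such a $t$. Since $X(t)$ is $\mathcal F_t$-measurable, it acts as a constant in It\^o's formula after time $t$. Thus \eqref{PDE} gives
\begin{align*}
d\Theta(t,s,X(t),X(s))&=-g\big(t,s,X(t),X(s),Y(s),Z(t,s),Z(s,t)\big)ds+Z(t,s)\,dW(s),\\
d\Gamma(t,s,X(s))&=Z(t,s)\,dW(s),
\end{align*}
for $s$ in compact subintervals of $(t,T)$ and of $[0,t)$, respectively. The functions $\Theta,\Gamma$ are continuous and the integrands are square integrable, so we may integrate up to the endpoints. The first identity becomes \eqref{BSVIE}. The second becomes $Y(t)=\Gamma(t,0,x_0)+\int_0^tZ(t,s)dW(s)$, which implies \eqref{M}. Uniqueness completes the proof.
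\end{proof}

\begin{remark}\label{misprint}
Condition \eqref{L2} is tacit in \cite{WY}. It is necessary for the conclusion of (i). It is not automatic, as Tychonoff's nonzero solution of the heat equation with zero data shows.

In the arXiv text of \cite{WY}, the Type-II system is displayed with $\Gamma_x(s,t,\xi)\sigma(s,x)$, although its derivation there has $\Gamma_x(s,t,\xi)\sigma(t,\xi)$. The latter is correct. For example, let $n=m=d=1$, $b=0$, $\sigma=\sigma(s)=1+s$, $\psi=x$ and $g=\zeta$. The M-solution is $Y(t)=X(t)+(T-t)\sigma(t)$, $Z(t,s)=\sigma(s)$, while the displayed system gives $Y(t)=X(t)+\int_t^T\sigma(s)ds$. Step 1 below uses only the boundedness of this factor, so it gives a unique mild solution of the displayed system too.
\end{remark}

\section{Well-posedness of the Representation PDEs}

From now on (H1)--(H3) hold. The letter $K$ denotes constants depending only on $T$, $\alpha$, the dimensions, and the constants in the hypotheses on $b,\sigma,g$. The letter $C$ denotes constants of the form $K(1+[\psi])$.

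\subsection{Linear parabolic PDEs}

Let $X^{s,x}$ solve the equation in \eqref{SDE} with $X^{s,x}(s)=x$, and set
$$P_{s,r}h(x)=\E h(X^{s,x}(r)),\qquad Vf(s,x)=\int_s^TP_{s,r}[f(r,\cdot)](x)\,dr.$$
We quote the following textbook facts on scalar linear equations, and apply them componentwise. See \cite[Chapter 1, \S\S6--7]{F64} and \cite[Chapter IV, Theorem 5.1 and \S\S13--14]{LSU}. For the identification of the fundamental solution with the transition density, see \cite[Chapter 6, \S5]{F75}.

\begin{proposition}\label{linear}
{\rm(a)} For $\tau=r-s>0$, one has $P_{s,r}h(x)=\int G(s,x;r,\eta)h(\eta)d\eta$, where $G,G_x,G_{xx},G_s$ are jointly continuous, $G_s+\cL G=0$, and
$$|G|+\tau^{1/2}|G_x|+\tau\big(|G_{xx}|+|G_s|\big)\le K\tau^{-n/2}e^{-|x-\eta|^2/(K\tau)}.$$

{\rm(b)} Let $h\in C^{2+\alpha}$. Let $f$ be bounded and continuous on $[S,T]\times\R^n$, and H\"older in $x$ uniformly in $s$. Then $v=P_{s,T}h+Vf$ is continuous and $v(T,\cdot)=h$. For $S<s<T$, the function $v$ is $C^{1,2}$ and $v_s+\cL v+f=0$.

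{\rm(c)} If moreover $f$ is H\"older in $(s,x)$, then $|v|^{(2+\alpha)}\le K(|h|^{(2+\alpha)}+|f|^{(\alpha)})$ on $[S,T]\times\R^n$.
\end{proposition}

Let $h$ be bounded and Borel, and let $w(s,x)=P_{s,r}h(x)$. For $s\le s'<r$ we claim that
\begin{gather}
|w(s,x)|\le\|h\|,\qquad|w_x(s,x)|\le K(r-s)^{-1/2}\|h\|,\label{grad}\\
|w(s,x)-w(s',x')|+|w_x(s,x)-w_x(s',x')|\le K\rho^\alpha(r-s')^{-(1+\alpha)/2}\|h\|.\label{incr}
\end{gather}
The first line follows from the definition of $P$ and from (a). For the second, let $\|h\|=1$, $\tau=r-s'$ and $\varphi=w(s,\cdot)-w(s',\cdot)$. Up to time $s'$, (a) gives $|w_s|+|w_x|+|w_{xx}|\le K/\tau$. Landau's inequality $\|\varphi_x\|^2\le K\|\varphi\|\,\|\varphi_{xx}\|$ then gives $\|\varphi_x\|\le K|s-s'|^{1/2}/\tau$. So the left side of \eqref{incr} is at most $K\rho/\tau$. By \eqref{grad} it is also at most $K\tau^{-1/2}$. The geometric mean of these bounds, with exponents $\alpha$ and $1-\alpha$, is \eqref{incr}.

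Put $\beta=0$ for Type I and $\beta=(1+\alpha)/2$ for Type II. For $\lambda>0$ and a Borel function $f$ on $(t,T]\times\R^n$, define
$$\|f\|_t=\sup_{t<s\le T,\ x\in\R^n}(s-t)^\beta e^{\lambda s}|f(s,x)|,\qquad
\eps_\lambda=\int_0^T\big(\tau^{-\beta}+K\tau^{-1/2}\big)e^{-\lambda\tau}d\tau,$$
with $K$ from \eqref{grad}. Since $\beta<1$, we have $\eps_\lambda\to0$ as $\lambda\to\infty$.

\begin{lemma}\label{key}
{\rm(a)} If $\|f\|_t<\infty$, then $Vf$ is $C^1$ in $x$ for $s>t$, and
$$|Vf(s,x)|\le\eps_\lambda e^{-\lambda s}\|f\|_t\quad(t\le s\le T),\qquad\|(Vf)_x\|_t\le\eps_\lambda\|f\|_t.$$

{\rm(b)} If $f$ is bounded, then $|Vf|^{(\alpha)}+|(Vf)_x|^{(\alpha)}\le K\|f\|$ on $[t,T]\times\R^n$.
\end{lemma}

\begin{proof}
(a) For $t\le s<r$, the number $r-t$ is at least $r-s$ and at least $s-t$. Hence \eqref{grad} gives
\begin{align*}
|Vf(s,x)|&\le\|f\|_t\int_s^T(r-s)^{-\beta}e^{-\lambda r}dr,\\
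(s-t)^\beta|(Vf)_x(s,x)|&\le\|f\|_t\int_s^TK(r-s)^{-1/2}e^{-\lambda r}dr.
\end{align*}
The second bound also justifies differentiating under the integral when $s>t$.

(b) Compare the points $(s,x)$ and $(s',x')$, where $s\le s'$. By \eqref{grad}, the integrals over $(s,s')$ contribute at most $K|s-s'|^{1/2}\|f\|$. By \eqref{incr}, those over $(s',T)$ differ by at most $K\rho^\alpha\|f\|$, because $(1+\alpha)/2<1$.
\end{proof}

\subsection{The two representation PDEs}

Let $\Psi(t,s,\xi,x)=P_{s,T}[\psi(t,\xi,\cdot)](x)$. Apply Proposition \ref{linear}(c) to $\psi(t,\xi,\cdot)$ and to its increments in $(t,\xi)$. This shows that, in all four variables,
\begin{equation}\label{Psi}
|\Psi|^{(\alpha)}+|\Psi_x|^{(\alpha)}\le K[\psi].
\end{equation}
For a function $F(t,s,\xi,x)$ defined for $t<s$, write $F^{t,\xi}=F(t,\cdot,\xi,\cdot)$. Let $\sX$ be the Banach space of Borel $\R^m$-valued functions $F$ with $\|F\|_\sX=\sup_{t,\xi}\|F^{t,\xi}\|_t<\infty$. To $F\in\sX$ we associate
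\begin{equation}\label{Duh}
\begin{gathered}
\Theta(t,s,\xi,x)=\Psi(t,s,\xi,x)+VF^{t,\xi}(s,x),\\
u(s,x)=\Theta(s,s,x,x),\qquad\Gamma(t,s,x)=P_{s,t}[u(t,\cdot)](x).
\end{gathered}
\end{equation}
These functions are Borel. By Lemma \ref{key}(a) and Proposition \ref{linear}(a), they are bounded, and $\Theta,\Gamma$ are $C^1$ in $x$ for $s\ne t$.

\begin{definition}\label{mild}
A {\it mild solution} of \eqref{PDE} is a Borel pair $(\Gamma,\Theta)$, differentiable in $x$ for $s\ne t$, that satisfies \eqref{Duh} with $F=g[\Gamma,\Theta]$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
{\it Step 1. The contraction.} For $F\in\sX$, let $\cS F=g[\Gamma,\Theta]$, with $(\Gamma,\Theta)$ from \eqref{Duh}. Since $g$ is bounded, $\cS$ maps $\sX$ into itself, and its fixed points correspond exactly to the mild solutions. Take two elements of $\sX$, and denote differences by $\delta$. Lemma \ref{key}(a) gives
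$$\|\delta u(s,\cdot)\|\le\eps_\lambda e^{-\lambda s}\|\delta F\|_\sX,\qquad
(s-t)^\beta|\delta\Theta_x(t,s,\xi,x)|\le\eps_\lambda e^{-\lambda s}\|\delta F\|_\sX.$$
For Type II we have $\beta\ge1/2$, so \eqref{grad} gives
$$(s-t)^\beta|\delta\Gamma_x(s,t,\xi)|\le K\|\delta u(s,\cdot)\|.$$
Therefore $\|\delta(\cS F)\|_\sX\le K_0\eps_\lambda\|\delta F\|_\sX$, with a constant $K_0\ge L\|\sigma\|$ independent of $\lambda$ and $\psi$. Fix $\lambda$ with $K_0\eps_\lambda\le1/2$. Then $\cS$ has a unique fixed point $F$, and \eqref{PDE} has a unique mild solution $(\Gamma,\Theta)$. As $\|F\|\le\|g\|$, Lemma \ref{key}(b) and \eqref{Psi} yield
\begin{equation}\label{sx}
|\Theta^{t,\xi}|^{(\alpha)}+|\Theta_x^{t,\xi}|^{(\alpha)}\le C\quad\hbox{for all }(t,\xi),\qquad\|\Gamma\|\le\|u\|\le C.
\end{equation}

{\it Step 2. Comparison of two parameters.} Let $t\le t'$ and $\rho=|t-t'|^{1/2}+|\xi-\xi'|$. Consider the bounded function $f=F^{t,\xi}-F^{t',\xi'}$ on $(t',T]\times\R^n$. It is a difference of two values of $g$, whose arguments compare as follows.
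\begin{itemize}
\item The $y$-arguments are both equal to $u(s,x)$.
\item The $z$-arguments differ by at most $C\rho^\alpha+\|\sigma\|\,|(Vf)_x(s,x)|$, by \eqref{Psi} and \eqref{Duh}.
\item For Type II, the $\zeta$-arguments are $\Gamma_x(s,t,\xi)\sigma(t,\xi)$ and $\Gamma_x(s,t',\xi')\sigma(t',\xi')$. They differ by at most $C\rho^\alpha(s-t')^{-\beta}$, by \eqref{grad}--\eqref{incr} with $h=u(s,\cdot)$ and because $\sigma$ is H\"older.
\end{itemize}
Since $g$ is H\"older in $(t,\xi)$, Lemma \ref{key}(a) now gives
$$\|f\|_{t'}\le C\rho^\alpha+L\|\sigma\|\,\|(Vf)_x\|_{t'}\le C\rho^\alpha+\tfrac12\|f\|_{t'}.$$
So $\|f\|_{t'}\le C\rho^\alpha$. By the same lemma and \eqref{Psi}, $|\Theta^{t,\xi}-\Theta^{t',\xi'}|\le C\rho^\alpha$ on $[t',T]\times\R^n$. When $\beta=0$, the same bound holds for $\Theta_x$. Two arbitrary points of the domain are compared by first raising the smaller value of $s$ and moving $x$, using \eqref{sx}, and then changing the parameters. Thus, in all variables,
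\begin{equation}\label{all}
|\Theta|^{(\alpha)}+|u|^{(\alpha)}\le C,\qquad\hbox{and, for Type I,}\quad|\Theta_x|^{(\alpha)}\le C.
\end{equation}

{\it Step 3. The solution is classical.} Fix $(t,\xi)$. By \eqref{sx} and \eqref{all}, the $y$- and $z$-arguments in $F^{t,\xi}$ are H\"older in $(s,x)$. For Type I this gives $|F^{t,\xi}|^{(\alpha)}\le C$, so Proposition \ref{linear}(b),(c) yields both \eqref{PDE} and \eqref{est}.

For Type II there is also the argument
$$\Gamma_x(s,t,\xi)\sigma(t,\xi)=\int_{\R^n}u(s,\eta)\,G_x(t,\xi;s,\eta)\,d\eta\;\sigma(t,\xi).$$
It does not depend on $x$, and it is continuous in $s\in(t,T]$ by dominated convergence. Hence $F^{t,\xi}$ is bounded, continuous, and H\"older in $x$ uniformly in $s\in(t,T]$. Proposition \ref{linear}(b), applied for every $S>t$, gives the equation for $\Theta$. By Proposition \ref{linear}(a), on $\{s<t\}$ the function $\Gamma$ is continuous, is $C^{1,2}$ in $(s,x)$, and solves its equation. It is continuous at $s=t$ as well, because
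$$|\Gamma(t,s,x)-u(t,x)|\le C\,\E|X^{s,x}(t)-x|^\alpha\le C(t-s)^{\alpha/2}.$$

{\it Step 4. Integrability and uniqueness.} In \eqref{Rep}, the process $Y$ is bounded, and so is $Z(t,s)$ for $t<s$. For $r<t$, It\^o's formula and isometry give
$$\E\int_0^r|Z(t,s)|^2ds=\E|\Gamma(t,r,X(r))-\Gamma(t,0,x_0)|^2\le4\|u\|^2.$$
Letting $r\uparrow t$ proves \eqref{L2}, so part (i) applies.

Finally, let $(\Gamma,\Theta)$ be any bounded classical solution, and let $F=g[\Gamma,\Theta]$. By It\^o's formula, the processes
$$r\mapsto\Theta^{t,\xi}(r,X^{s,x}(r))+\int_s^rF^{t,\xi}(\tau,X^{s,x}(\tau))d\tau\quad(t<s),\qquad
r\mapsto\Gamma(t,r,X^{s,x}(r))\quad(s<t)$$
are bounded local martingales on $[s,T)$ and $[s,t)$, respectively, and hence martingales. Taking expectations and letting $r$ tend to the right endpoint gives \eqref{Duh} for $s\ne t$. The case $s=t$ follows by continuity. So the solution is mild, and it is the one found in Step 1.
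\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Stability and Smoothness}

\subsection{Stability for Type I}

Theorem 5.2 of \cite{WY} also contains a stability estimate. A corrected form of it follows from Theorem \ref{main}.

\begin{proposition}\label{stab}
Let $(\psi,g)$ and $(\hat\psi,\hat g)$ be Type-I data satisfying {\rm(H2)--(H3)}, with solutions $\Theta$ and $\hat\Theta$. Suppose that $\hat g_y,\hat g_z$ exist, are uniformly H\"older in $(t,s,\xi,x)$, and are uniformly Lipschitz in $(y,z)$. Put $q=g[\Theta]-\hat g[\Theta]$ and $N=[\psi-\hat\psi]+|q|^{(\alpha)}$, the last norm being taken in all four variables. Then
$$\sup_{t,\xi}|\Theta^{t,\xi}-\hat\Theta^{t,\xi}|^{(2+\alpha)}\le K'N,$$
where $K'$ depends only on the constants in these hypotheses, including $[\psi]$ and $[\hat\psi]$.
\end{proposition}

\begin{proof}
Use one $\lambda$ for both problems. Step 1 and \eqref{Psi} give $\|F-\hat F\|_\sX\le2\|\cS F-\hat\cS F\|_\sX\le K'N$. We may therefore assume $N>0$. Since $\beta=0$, the function $v=(\Theta-\hat\Theta)/N$ satisfies $\|v\|+\|v_x\sigma\|\le K'$.

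Now $v$ solves the Type-I system with terminal value $(\psi-\hat\psi)/N$ and generator $q/N+Ay+Bz$. Here $A,B$ are the averages of $\hat g_y,\hat g_z$ over the segment joining the arguments of $\hat g[\Theta]$ and $\hat g[\hat\Theta]$. They are H\"older by \eqref{all}. In this generator, replace $y,z$ by their projections onto the balls of radius $K'$. Then $v$ is still a solution, (H2)--(H3) hold with constants independent of $N$, and \eqref{est} gives the claim.
\end{proof}

\begin{remark}
The estimates printed in \cite[Theorem 5.2]{WY} measure the data only by suprema over $(t,\xi)$. Regularity in these parameters must also be counted if the constants are to be uniform. Take $n=m=d=1$, $b=0$, $\sigma=1$, $g=\hat g=\sin y$, $\psi=0$ and $\hat\psi=e^{-k}\sin k\xi$, $k\ge1$. Each derivative of $\hat\psi$ is bounded uniformly in $k$, and $\sup_{t,\xi}|\hat\psi(t,\xi,\cdot)|^{(2+\alpha)}=e^{-k}$. But $\Theta=0$, while $\hat\Theta_s(t,T,\xi,x)=-\sin(e^{-k}\sin kx)$ has H\"older norm of order $k^\alpha e^{-k}$.
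\end{remark}

\subsection{Smoothness up to the diagonal}

For smooth data, the Type-II system holds on the diagonal $s=t$ as well. To see this, we repeat Step 1 in $C^k$.

\begin{proposition}\label{smooth}
Suppose, in addition to {\rm(H1)--(H3)}, that $b,\sigma,\psi,g$ have bounded derivatives of all orders. Then $\Theta_s$, $\Gamma_s$, and all derivatives of $\Theta,\Gamma$ in the space variables are bounded and continuous on the closed domains, and \eqref{PDE} holds there.
\end{proposition}

\begin{proof}
Let $|\cdot|_k$ be the sum of the supremum norms of the space derivatives of order at most $k$. In this proof $K$ may depend on $k$ and on all the data, but not on $\lambda$ or on the index $j$ below. We first show that, for $h\in C_b^\infty$,
\begin{equation}\label{Ck}
|P_{s,r}h|_k+(r-s)^{1/2}|(P_{s,r}h)_x|_k\le K|h|_k.
\end{equation}
The function $w(s)=P_{s,r}h$ has bounded derivatives of all orders \cite[Chapter IV, Theorem 5.1]{LSU}. Differentiating its equation gives, for $|\gamma|\le k$,
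$$\partial^\gamma w(s)=P_{s,r}\partial^\gamma h+\int_s^rP_{s,\tau}\big[(\partial^\gamma\cL-\cL\partial^\gamma)w(\tau)\big]d\tau.$$
The commutator has order at most $k+1$. So \eqref{grad} gives
$$|w(s)|_{k+1}\le K(r-s)^{-1/2}|h|_k+K\int_s^r(\tau-s)^{-1/2}|w(\tau)|_{k+1}d\tau.$$
Substituting this inequality into itself and using Gronwall's lemma, we get $|w(s)|_{k+1}\le K(r-s)^{-1/2}|h|_k$. The formula for $\partial^\gamma w$ then gives $|w(s)|_k\le K|h|_k$, and \eqref{Ck} follows. It holds also for functions of $(\xi,x)$, since $\partial_\xi$ commutes with $P_{s,r}$.

Let $F_0=0$ and $F_{j+1}=\cS F_j=g(t,s,\xi,x,U_j)$, where $U_j$ collects the last three arguments in \eqref{g}. By induction and \eqref{Ck}, each $F_j$ has bounded space derivatives of all orders. Put $\|F\|_{(k)}=\sup_{t<s}(s-t)^\beta e^{\lambda s}|F(t,s)|_k$. With \eqref{Ck} in place of \eqref{grad}, the estimates of Lemma \ref{key}(a) and Step 1 read
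$$|\Theta_j(t,s)|_k\le K\big(1+\eps_\lambda e^{-\lambda s}\|F_j\|_{(k)}\big),\qquad
\|U_j\|_{(k)}\le K\big(e^{\lambda T}+\eps_\lambda\|F_j\|_{(k)}\big).$$
Suppose that, for a given $k$,
\begin{equation}\label{tame}
|F_{j+1}(t,s)|_k\le K\big(1+|U_j(t,s)|_k\big).
\end{equation}
For large $\lambda$ we then get $\|F_{j+1}\|_{(k)}\le Ke^{\lambda T}+\frac12\|F_j\|_{(k)}$. The iterates do not depend on $\lambda$, so $|\Theta_j(t,s)|_k$ is bounded uniformly in $j,t,s$. By \eqref{Ck}, so is $|\Gamma_j(t,s)|_k$.

For $k=1$, \eqref{tame} is the chain rule. It follows that the $U_j$ are uniformly bounded. This implies \eqref{tame} for every $k$, by the argument of Moser \cite{Moser}. Indeed, each term in the chain rule is a bounded factor times a product of derivatives of $U_j$ of total order at most $k$, and $|U_j|_i\le K|U_j|_0^{1-i/k}|U_j|_k^{i/k}$ for $0\le i\le k$.

The functions $\Theta_j,\Gamma_j$ converge uniformly by Step 1. By the same interpolation inequality they converge in every $|\cdot|_k$, uniformly in $(t,s)$. Thus all space derivatives of $\Theta,\Gamma$ are bounded. By induction on the order, they are jointly continuous, being uniform limits of continuous difference quotients. The equations \eqref{PDE} now extend $\Theta_s$ and $\Gamma_s$ boundedly and continuously to the closed domains.
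\end{proof}

\section{Concluding Remarks}

In the proof above, the term $Z(s,t)$ costs a factor $(s-t)^{-1/2}$ in the contraction, and a factor $(s-t)^{-(1+\alpha)/2}$ in the comparison of parameters. Both factors are integrable, which is why the two types can be treated together. Theorem \ref{main} and Proposition \ref{smooth} answer the question on classical solutions raised in \cite{WY}.

As in \cite{WY}, the existence part requires uniform ellipticity. For degenerate $\sigma$ the bound \eqref{grad} can fail, and the argument does not replace the probabilistic constructions of \cite{HWang,WYZ}.

\begin{thebibliography}{99}

\bibitem{Bie} A.~Bielecki, {\it Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III, 4 (1956), 261--264.

\bibitem{F64} A.~Friedman, {\it Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

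\bibitem{F75} A.~Friedman, {\it Stochastic Differential Equations and Applications, Vol.~1}, Academic Press, 1975.

\bibitem{HT} Y.~Hamaguchi and D.~Taguchi, {\it Approximations for adapted M-solutions of Type-II backward stochastic Volterra integral equations}, arXiv:2102.08536.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, {\it Linear and Quasi-linear Equations of Parabolic Type}, AMS, 1968.

\bibitem{LP1} Q.~Lei and C.~S.~Pun, {\it On the well-posedness of Hamilton--Jacobi--Bellman equations of the equilibrium type}, arXiv:2307.01986.

\bibitem{LP2} Q.~Lei and C.~S.~Pun, {\it A Malliavin calculus approach to backward stochastic Volterra integral equations}, arXiv:2412.19236.

\bibitem{Lin} J.~Lin, {\it Adapted solution of a backward stochastic nonlinear Volterra integral equation}, Stoch. Anal. Appl., 20 (2002), 165--183.

\bibitem{MPY} J.~Ma, P.~Protter and J.~Yong, {\it Solving forward-backward stochastic differential equations explicitly --- a four step scheme}, Probab. Theory Related Fields, 98 (1994), 339--359.

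\bibitem{Moser} J.~Moser, {\it A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa, 20 (1966), 265--315.

\bibitem{Ser} R.~Serrano, {\it Backward Ornstein--Uhlenbeck transition operators and mild solutions of non-autonomous Hamilton--Jacobi equations in Banach spaces}, arXiv:1410.0920.

\bibitem{SWY} Y.~Shi, T.~Wang and J.~Yong, {\it Optimal control problems of forward-backward stochastic Volterra integral equations}, Math. Control Relat. Fields, 5 (2015), 613--649.

\bibitem{HWang} H.~Wang, {\it Extended backward stochastic Volterra integral equations, quasilinear parabolic equations, and Feynman--Kac formula}, arXiv:1908.07168.

\bibitem{WYZ} H.~Wang, J.~Yong and J.~Zhang, {\it Path dependent Feynman--Kac formula for forward backward stochastic Volterra integral equations}, arXiv:2004.05825.

\bibitem{WY} T.~Wang and J.~Yong, {\it Backward stochastic Volterra integral equations --- representation of adapted solutions}, Stochastic Process. Appl., 129 (2019), 4926--4964. Numbering and comments refer to arXiv:1802.03659 (February 2018).

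\bibitem{Yong06} J.~Yong, {\it Backward stochastic Volterra integral equations and some related problems}, Stochastic Process. Appl., 116 (2006), 779--795.

\bibitem{Yong08} J.~Yong, {\it Well-posedness and regularity of backward stochastic Volterra integral equations}, Probab. Theory Related Fields, 142 (2008), 21--77.

\end{thebibliography}

\end{document}
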